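# Optimal Dispersive Qubit Readout with Exact Reset of a Nonlinear Resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit measurement is finished only when the readout resonator is empty again. Here, we solve the problem of dispersive readout with resonator reset in the mean-field model, for an arbitrary state-dependent nonlinearity. A chirped analytical pulse returns the field exactly to zero for both qubit states. We determine the largest signal compatible with reset at a given duration and peak photon number. For moderate nonlinearity, the optimal pulse has a closed form and needs only the linewidth and the two resonance frequencies at the operating photon number. With the linear parameters of a published transmon device, it gives 4.15 times the squared signal-to-noise ratio of the derivative-based reset pulse. We also prove that exact reset pulses exist for any number of states, and bound the excitation left by quantum fluctuations.

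## I. Introduction

Measurement takes up a large part of every quantum error correction (QEC) cycle in superconducting circuits [1,2]. Photons that stay in the readout cavity dephase the qubit [3], so the time needed to remove them adds to the cycle. A stronger drive shortens the measurement, but measurement-induced transitions limit the photon number [4]. Near this limit the cavity is also nonlinear, with a frequency shift that depends on the qubit state.

Several pulse-shaping methods address these constraints. Stepped pulses deplete the cavity actively [5], and in the nonlinear regime they have been tuned experimentally for lack of analytical formulas [6]. Other waveforms come from numerical optimal control [7,8] and reinforcement learning [9]. Segmented pulses have been optimized for signal at limited photon number, with reset as a constraint [10,11]. Analytical pulses are known for linear cavities [12,13] and for a known qubit state [14]. Closest to this work is the derivative method of Motzoi et al. [15], which resets a linear cavity exactly for any number of states. Jerger et al. [16] demonstrated it under the name DRACHMA and added an approximate Kerr correction. To our knowledge, these works give neither an exact state-independent reset in the nonlinear regime nor the largest signal that a reset pulse can deliver.

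In this article, we obtain both. We first construct exact nonlinear reset pulses from a freely chosen trial function. We then derive a bound on the separation of the two cavity fields, and show that it can be approached at all times simultaneously. Finally, we extend exact reset to $N$ states. The work is theoretical, and all quoted numbers are evaluations of the formulas below.

## II. Theory of readout with exact cavity reset

### A. Resonator model

With the qubit in state $j=0,\dots,N-1$, the intra-cavity field obeys

$$\dot a_j=-\big[\gamma+i\omega_j(|a_j|^2)\big]a_j+u(t),\qquad \gamma=\kappa/2 .\tag{1}$$

Here $\kappa>0$ is the linewidth, $u=\sqrt\kappa\,a_{in}$ is the drive, and $\omega_j(n)$ is the resonance frequency at $n$ photons in a rotating frame. The functions $\omega_j$ are real and continuously differentiable, but otherwise arbitrary. A Kerr cavity has $\omega_j(n)=\omega_j(0)+K_jn$. Equation (1) is exact for a linear dispersive cavity and is the usual mean-field description otherwise.

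The drive is fixed in advance. It is an integrable function on $[0,T]$ plus finitely many kicks $c\,\delta(t-t_0)$. A kick idealizes a short pulse [17] and displaces every $a_j$ by $c$. Since $|a_j|$ grows no faster than $|u|$, solutions exist on the whole interval and depend continuously on the drive.

The cavity starts empty. We call a pulse *admissible* if, for all $j$,

$$|a_j(t)|^2\le\bar n\ \text{ at all times},\qquad a_j(T)=0,\tag{2}$$

where $a_j(T)$ is taken after any final kick. The signal that distinguishes two states is

$$S_{jk}^2=\kappa\int_0^T|a_j-a_k|^2\,dt .\tag{3}$$

For coherent outputs and matched homodyne detection with efficiency $\eta$, the overlap error is $\tfrac12\operatorname{erfc}(S_{jk}\sqrt{\eta/2})$. For a qubit we write $S=S_{01}$ and define

$$\chi(n)=\tfrac12[\omega_0(n)-\omega_1(n)],\qquad \Omega(n)=\tfrac12[\omega_0(n)+\omega_1(n)].$$

We assume that $\chi$ does not vanish identically on $[0,\bar n]$.

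### B. Exact cavity reset. Concept

The linear method factorizes the drive as $u\propto\mathcal L_0\mathcal L_1f$, where $f$ is a trial function and $\mathcal L_j=\partial_t+\gamma+i\omega_j$. It works because the two factors commute. Ref. [16] inserts a predicted photon number $\tilde n(t)$ into each $\omega_j$. The commutator then becomes $i(K_1-K_0)\,d\tilde n/dt$, so the argument fails at first order when the Kerr constants differ.

We instead keep the two photon numbers exactly equal. Let the real functions $q(t)$ and $r(t)$ satisfy

$$\dot r+\gamma r=\chi(n)\,q,\qquad n=q^2+r^2 .\tag{4}$$

Then the chirped drive

$$u=\big[\dot q+\gamma q+\chi(n)\,r\big]e^{-i\phi},\qquad \dot\phi=\Omega(n),\tag{5}$$

produces the fields

$$a_{0,1}=(q\mp ir)\,e^{-i\phi}.\tag{6}$$

To verify this, note that both fields have photon number $n$, so $\omega_{0,1}=\Omega\pm\chi$. Substitution gives

$$e^{i\phi}\big[\dot a_{0,1}+(\gamma+i\omega_{0,1})a_{0,1}\big]=\dot q+\gamma q+\chi r\mp i(\dot r+\gamma r-\chi q).$$

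The imaginary part vanishes by Eq. (4), which leaves the same drive for both states.

We can now use $r$ as the trial function, in the manner of a flat output in control theory [18]. Choose a smooth $r$ with $r=\dot r=0$ at both ends, $r^2<\bar n$, and

$$|\dot r+\gamma r|\le\chi(\bar n)\sqrt{\bar n-r^2}.$$

Suppose that $\chi>0$ and $\chi+2n\chi'>0$ on $[0,\bar n]$. The right side of Eq. (4) then increases with $q$, since its derivative is $\chi+2q^2\chi'$. Equation (4) therefore has a unique solution $q$ with $n\le\bar n$, and this solution vanishes at both ends. **The pulse (5) resets both fields exactly, to all orders in the nonlinearity.**

For a Kerr cavity, $\chi'=(K_0-K_1)/2$ is constant and Eq. (4) is a cubic in $q$. For $\chi'<0$ its solution is

$$q=2c\,\sin\!\Big[\tfrac13\arcsin\frac{3(\dot r+\gamma r)}{2c\,\chi(r^2)}\Big],\qquad c=\sqrt{\frac{\chi(r^2)}{3|\chi'|}} .\tag{7}$$

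For $\chi'>0$ the trigonometric functions become hyperbolic. For a linear cavity with $\omega_{0,1}=\pm\chi$, we recover the DRACHMA pulse $u=[(\partial_t+\gamma)^2+\chi^2]r/\chi$.

### C. Largest readout signal. Arbitrary nonlinearity

We now allow every admissible pulse, including those with unequal photon numbers. Any two fields can be written as

$$a_{0,1}=\big[q+i(p\mp r)\big]e^{-i\phi},\qquad r=\tfrac12|a_1-a_0| .$$

Their photon numbers are $n_{0,1}=q^2+(p\mp r)^2$. The photon limit confines $(q,p)$ to the lens

$$\Lambda_r=\{(q,p):\ q^2+(|p|+r)^2\le\bar n\}.$$

The drive cancels in the difference of the two equations (1). For $r>0$, the real and imaginary parts of this difference give

$$\dot r+\gamma r=F(r,q,p)\equiv\tfrac12\big[\omega_0(n_0)-\omega_1(n_1)\big]q,\tag{8}$$

$$r\dot\phi=\tfrac12\big[\omega_0(n_0)+\omega_1(n_1)\big]r-\tfrac12\big[\omega_0(n_0)-\omega_1(n_1)\big]p .\tag{9}$$

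For a linear cavity, Eq. (8) is the familiar balance between field separation and measurement-induced dephasing [19]. Define

$$V(r)=\max_{(q,p)\in\Lambda_r}F(r,q,p).\tag{10}$$

Since $F$ is odd in $q$, every admissible pulse satisfies

$$|\dot r+\gamma r|\le V(r)\tag{11}$$

almost everywhere. This includes the set where $r=0$, because $r$ is Lipschitz and $\dot r=0$ almost everywhere on that set.

Let $r_\uparrow$ and $r_\downarrow$ solve

$$\dot r_\uparrow=V(r_\uparrow)-\gamma r_\uparrow,\qquad \dot r_\downarrow=V(r_\downarrow)+\gamma r_\downarrow,\qquad r_\uparrow(0)=r_\downarrow(0)=0 .$$

We hold $r_\downarrow$ at $\sqrt{\bar n}$ once it reaches this value. Our main result is the following.

**For any nonlinearity, every admissible qubit pulse obeys**

$$r(t)\le r_*(t)\equiv\min\{r_\uparrow(t),\,r_\downarrow(T-t)\}.\tag{12}$$

**Admissible pulses approach $r_*$ uniformly in time, so that**

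$$\sup S^2=S_*^2(T)\equiv4\kappa\int_0^Tr_*^2\,dt .\tag{13}$$

To prove Eq. (12), we use that $V$ is locally Lipschitz for $r<\sqrt{\bar n}$ (Appendix A). The comparison theorem for scalar differential inequalities then applies to Eq. (11). Forward from $r(0)=0$ it gives $r(t)\le r_\uparrow(t)$. Backward from $r(T)=0$ it gives $r(t)\le r_\downarrow(T-t)$. Appendix A constructs the pulses that approach the bound.

Because Eq. (12) holds at each instant, the same pulses are best for any nonnegative time weighting of the signal. If $n_{res}$ residual photons are tolerated, the bound holds with $r_\downarrow(0)=\sqrt{n_{res}}$.

### D. Largest readout signal. Closed form

Write $\bar\chi=\chi(\bar n)$ and label the states so that $\bar\chi>0$. Let $L$ bound both $|\omega_j'|$ on $[0,\bar n]$, and assume

$$2L\bar n\le\bar\chi .\tag{14}$$

This holds for every linear cavity. The device of Ref. [16] has $\chi(0)/2\pi=299$ kHz, and the per-photon shifts used in its pulses are $K_0/2\pi=-700$ Hz and $K_1/2\pi=-224$ Hz. With these values, Eq. (14) holds up to $\bar n=182$, close to the critical photon number of about 200.

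Put $h=\sqrt{\bar n-r^2}$. Inside the lens, $|q|\le h$ and

$$(\bar n-n_0)+(\bar n-n_1)\le2(h^2-q^2).$$

Hence $|F|\le[\bar\chi+L(h^2-q^2)]\,|q|$, and

$$\bar\chi h-|F|\ge(h-|q|)\big[\bar\chi-L|q|(h+|q|)\big]\ge0 .$$

Equality holds at $q=\pm h$, $p=0$. Therefore $V(r)=\bar\chi\sqrt{\bar n-r^2}$, and the optimal pulse keeps both photon numbers at $\bar n$ throughout. The nonlinearity then acts only as a constant frequency shift.

Set $r=\sqrt{\bar n}\sin\theta$ and $q=\sigma\sqrt{\bar n}\cos\theta$. Here $\sigma=+1$ before the time $t_s$ at which the two branches of Eq. (12) meet, and $\sigma=-1$ afterwards. Equation (4) becomes

$$\dot\theta=\sigma\bar\chi-\gamma\tan\theta .$$

Its solution is $t=t_+(\theta)$ before the switch and $T-t=t_-(\theta)$ after it, with

$$t_\pm(\theta)=\frac{\bar\chi\theta\mp\gamma\ln\big[\cos\theta\mp(\gamma/\bar\chi)\sin\theta\big]}{\bar\chi^2+\gamma^2}.\tag{15}$$

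The switching angle is the unique root $\theta_s\in(0,\arctan(\bar\chi/\gamma))$ of $t_+(\theta_s)+t_-(\theta_s)=T$, and $t_s=t_+(\theta_s)$. Inserting $q$ and $r$ into Eq. (5) gives **the optimal pulse**

$$u_*=\sqrt{\bar n}\,e^{-i\Omega(\bar n)t}\Big[\delta(t)-2\cos\theta_s\,\delta(t-t_s)+\delta(t-T)+\frac{\sigma\gamma}{\cos\theta(t)}\Big].\tag{16}$$

The first kick fills the cavity, and the fields separate as fast as possible. The second kick reverses their relative motion. The fields meet again at $T$, where the third kick removes both. The carrier frequency is constant, and the signal lies in a single quadrature.

To evaluate Eq. (13), we use

$$t_+'+t_-'=\frac{2\bar\chi\cos^2\theta}{\bar\chi^2-(\bar\chi^2+\gamma^2)\sin^2\theta}.$$

This implies $(\bar\chi^2+\gamma^2)\sin^2\theta\,(t_+'+t_-')=\bar\chi^2(t_+'+t_-')-2\bar\chi\cos^2\theta$. Integrating from $0$ to $\theta_s$ gives

$$\boxed{\,S_*^2=\frac{4\kappa\bar n\bar\chi}{\bar\chi^2+\kappa^2/4}\,\big(\bar\chi T-\theta_s-\sin\theta_s\cos\theta_s\big).}\tag{17}$$

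Inverting Eq. (17) gives the shortest time for a required signal. Since $dS_*^2/dT=4\kappa\bar n\sin^2\theta_s$ and $\theta_s\le\bar\chi T/2$, we also have the simple speed limit

$$S^2\le\tfrac13\kappa\bar n\bar\chi^2T^3,\tag{18}$$

which becomes tight for short pulses. For long pulses, $S_*^2$ approaches the steady-state rate $4\kappa\bar n\bar\chi^2/(\bar\chi^2+\gamma^2)$ multiplied by $T-T_0$. Filling and resetting the cavity together cost

$$T_0=\frac{\arctan(\bar\chi/\gamma)}{\bar\chi}+\frac{\gamma}{\bar\chi^2+\gamma^2}.$$

### E. Readout performance

We compare with the trial function $r=A\sin^3(\pi t/T)$ of Ref. [16]. We use a linear cavity, where both pulses reset exactly. Equations (3), (4) and (6) give $S^2=5\kappa T\bar n/4R$ for this trial function, where

$$R=\max_x\ \sin^4x\Big[\sin^2x+\Big(\frac{3\pi\cos x}{\chi T}+\frac{\gamma}{\chi}\sin x\Big)^2\Big].$$

The gain $S_*^2/S^2$ tends to $16\pi^2/45\simeq3.5$ for short pulses and to $16/5$ for long pulses.

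For $\kappa/2\pi=0.5647$ MHz, $\chi/2\pi=0.299$ MHz and $T=750$ ns $\simeq2.7\kappa^{-1}$, we find $R=10.17$ and $\theta_s=0.602$. The gain is 4.15, and it can be spent on signal, photon number or time:

| Pulse | $T$ (ns) | Peak photons | $S^2$ | $\int n\,dt$ (µs) |
|---|---|---|---|---|
| $\sin^3$ | 750 | $\bar n$ | $0.327\,\bar n$ | $0.25\,\bar n$ |
| Eq. (16) | 750 | $\bar n$ | $1.358\,\bar n$ | $0.75\,\bar n$ |
| Eq. (16) | 750 | $0.24\,\bar n$ | $0.327\,\bar n$ | $0.18\,\bar n$ |
| Eq. (16) | 441 | $\bar n$ | $0.327\,\bar n$ | $0.44\,\bar n$ |

The kicks are not essential. Let $g$ be a smooth, odd, nondecreasing function with $g(x)=1$ for $x\ge1$. For a rise time $\tau<T/4$, set

$$q=s(t)\sqrt{\bar n-r^2},\qquad s(t)=g\Big(\frac t\tau\Big)\,g\Big(\frac{t_1-t}{\tau}\Big)\,g\Big(\frac{T-t}{\tau}\Big),\tag{19}$$

and integrate Eq. (4) from $r(0)=0$. Appendix B shows that, under Eq. (14), **there is a switching time $t_1$ for which the bounded pulse (5) is admissible and**

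$$S^2\ge S_*^2(T-4\tau).\tag{20}$$

The reset stays exact for any $\tau$. In the example above, $\tau=10$ ns guarantees a gain of 3.6. The price is a peak drive of order $\sqrt{\bar n}/\tau$, here about an order of magnitude above that of the $\sin^3$ pulse.

### F. Readout of $N$ states with exact cavity reset

For three or more states, one drive cannot in general keep all photon numbers equal. Exact reset nevertheless remains possible.

**For any $\omega_j$, $T$ and $\bar n$, every complex vector space $\mathcal U$ of integrable pulses with dimension $N+1$ contains an admissible pulse whose peak photon number is exactly $\bar n$.**

We use the Borsuk–Ulam theorem in the following form [20]. Let $\mathcal O\subset\mathbb R^m$ be a bounded, open, symmetric neighborhood of zero. Then every continuous odd map from $\partial\mathcal O$ to $\mathbb R^{m'}$ with $m'<m$ has a zero. Its use here follows Pinkus' proof of the Hobby–Rice theorem [21] and the nonlinear extension by Frick and Superdock [22].

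Take $\mathcal O$ to be the set of pulses in $\mathcal U\cong\mathbb R^{2N+2}$ for which $\max_{j,t}|a_j|^2<\bar n$. It is open and contains zero. It is symmetric because $u\to-u$ sends $a_j\to-a_j$. It is bounded because, by Eq. (1), the photon limit bounds $\max_t|\int_0^tu\,dt'|$, which is a norm on $\mathcal U$. The map $u\mapsto(a_0(T),\dots,a_{N-1}(T))\in\mathbb R^{2N}$ is continuous and odd. It therefore vanishes somewhere on $\partial\mathcal O$, where the peak photon number equals $\bar n$. This proves the statement.

The pulse distinguishes $j$ from $k$ whenever $\omega_j\ne\omega_k$ on $(0,\bar n]$. Otherwise we would have $a_j\equiv a_k$, and Eq. (1) would force $u=0$.

In particular, $\mathcal U$ can be spanned by a DRACHMA trial function and its first $N$ derivatives. The derivative ansatz thus contains an exact reset pulse at every photon number, even in the bistable regime. Only its $N+1$ coefficients have to be adjusted. For $M$ coupled modes, such as a cavity with a linear or Kerr-nonlinear Purcell filter, the same proof works with dimension $NM+1$.

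The signal can also be guaranteed. Let $\chi_{jk}=|\omega_j(\bar n)-\omega_k(\bar n)|/2$ be nonzero for all pairs. Appendix C shows that, as $T\to0$, there are admissible pulses with

$$S_{jk}^2\ge[1-O(T)]\,\frac{\kappa\bar n\chi_{jk}^2T^3}{3N^2}\tag{21}$$

for all pairs at once. The order $N^{-2}$ cannot be improved in general. For a linear cavity and $N\ge3$, every admissible pulse obeys

$$S_{jk}^2\le[1+O(T)]\,\frac{2\kappa\bar n\chi_{jk}^2T^3}{3(N-1)(N-2)}.\tag{22}$$

In the same limit, the qutrit trial function $f=\sin^4(\pi t/T)$ of Ref. [16] has $a_j\propto\ddot f$ and $|a_j-a_k|\propto2\chi_{jk}|\dot f|$ in a linear cavity. This gives $S_{jk}^2=5\kappa\bar n\chi_{jk}^2T^3/32\pi^2$. Equation (21) exceeds it by a factor of $32\pi^2/135\simeq2.3$.

### G. Quantum fluctuations

In a linear cavity the field stays coherent, and our pulses restore the vacuum exactly. A Kerr cavity also squeezes the field. This can leave photons that are invisible in the averaged output.

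For the full master equation of a Kerr cavity at zero temperature, Appendix D bounds the probability of a nonempty cavity after any admissible pulse:

$$1-P_{vac}\le\epsilon_j^2,\qquad \epsilon_j=\frac{|K_j|}{\sqrt2}\int_0^T|a_j|^2dt .\tag{23}$$

With $\bar n=200$ and the $K_0$ quoted above, the photon integrals in the three equal-signal rows of the table give $\epsilon_0^2\simeq0.024$, $0.013$ and $0.075$. Spending the gain on a lower photon number thus tightens this bound, while spending it on speed loosens it.

## III. Conclusion

We have shown that dispersive qubit readout with cavity reset is exactly solvable in the nonlinear mean-field model. A chirp that equalizes the two photon numbers makes the reset exact. The largest signal follows from two scalar equations for any nonlinearity. Under Eq. (14), it is attained by a closed-form pulse that holds the photon number constant. No coherent drive of the model (1), however it is found, can exceed this signal within the same constraints.

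The optimality statement concerns one cavity mode and a predetermined drive, and it does not count information carried by squeezing. For three or more states we have proved existence and the short-time scaling, but have no closed-form optimum. Qubit relaxation and calibration errors are not included, and their effect on these pulses in a QEC cycle remains to be measured.

## Appendix A: Attaining the bound

**Regularity of $V$.** For $r<r'<\sqrt{\bar n}$, put $\mu=(\sqrt{\bar n}-r')/(\sqrt{\bar n}-r)$. Clearly $\Lambda_{r'}\subset\Lambda_r$. Also $\mu\Lambda_r\subset\Lambda_{r'}$, because $z=q+ip$ in $\Lambda_r$ satisfies

$$|\mu z\pm ir'|\le\mu|z\pm ir|+r'-\mu r\le\sqrt{\bar n}.$$

Since $F$ is Lipschitz on bounded sets, $V$ is locally Lipschitz on $[0,\sqrt{\bar n})$.

We have $V(0)>0$, and $V\to0$ as $r\to\sqrt{\bar n}$. Hence $r_\uparrow$ increases and stays below the first zero of $V-\gamma r$. The two branches of Eq. (12) meet at a unique height $\rho$, and $V-\gamma r$ is bounded away from zero on $[0,\rho]$.

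**Construction.** Divide $[0,\rho]$ into intervals of small width $\Delta$. While $r$ lies in a given interval, hold $(q,p)$ at a maximizer of $F$ for the upper endpoint. This point belongs to $\Lambda_r$ throughout the interval.

On the first interval we choose differently. At $r=0$ we have $F=\chi(q^2+p^2)q$, which has a maximizer with $p=0$. We use this point, scaled by $1-\Delta/\sqrt{\bar n}$. On every interval we then have

$$V-O(\Delta)\le F\le V .$$

Let $r$ rise according to Eq. (8) up to a height $\rho_\Delta$. Then let it fall to zero through the same values with $q\to-q$. The duration is

$$\int_0^{\rho_\Delta}\Big(\frac1{F-\gamma r}+\frac1{F+\gamma r}\Big)dr .$$

For $\rho_\Delta=\rho$ this is at least $T$ and tends to $T$ as $\Delta\to0$. We can therefore choose $\rho_\Delta\le\rho$ so that the duration is exactly $T$. Then $\rho_\Delta\to\rho$ and $r\to r_*$ uniformly.

Define $\phi$ by Eq. (9). Its derivative is bounded, since $p=0$ near $r=0$. Set $q=p=0$ before and after the pulse, and read off $u$ from Eq. (1) for $j=0$. The finitely many jumps of $(q,p)$ displace both fields equally, so they are kicks. Equations (8) and (9) ensure that $a_1$ solves Eq. (1) with the same $u$. The pulse is admissible, which proves Eq. (13).

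## Appendix B: Finite rise time

With Eq. (19), the photon number is $n=r^2+s^2(\bar n-r^2)\le\bar n$, and

$$\dot r=-\gamma r+s\,\chi(n)\sqrt{\bar n-r^2}.$$

Equation (14) gives $\chi(n)\ge\bar\chi-L\bar n>0$. Damping keeps $|r|$ strictly below $\sqrt{\bar n}$, so the drive (5) is bounded.

For $t_1=0$ we have $s\le0$ and hence $r(T)\le0$. For $t_1=T$ we have $s\ge0$ and hence $r(T)\ge0$. By continuity, some $t_1$ gives $r(T)=0$. Since $q$ also vanishes at both ends, the pulse is admissible.

The function $e^{\gamma t}r$ is nondecreasing before $t_1$ and nonincreasing afterwards, so $r\ge0$. On $[\tau,t_1-\tau]$ we have $s=1$, and comparison gives $r(t)\ge r_\uparrow(t-\tau)$. On $[t_1+\tau,T-\tau]$ we have $s=-1$, and $r(t)\ge r_\downarrow(T-\tau-t)$.

The lengths $\ell_1,\ell_2$ of these possibly empty intervals add up to at least $T'=T-4\tau$. Therefore

$$\int_0^Tr^2dt\ge\int_0^{\ell_1}r_\uparrow^2dt+\int_0^{\ell_2}r_\downarrow^2dt\ge\int_0^{T'}\min\{r_\uparrow(t),r_\downarrow(T'-t)\}^2dt ,$$

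which is Eq. (20).

## Appendix C: Signal for $N$ states

The limits in this appendix are taken at fixed $N$, $\kappa$, $\bar n$ and $\omega_j$.

**Lower bound.** For a unit vector $z\in\mathbb C^N$, divide $[0,T]$ into consecutive intervals of lengths $\ell_l=|z_l|^2T$. On each nonempty interval, prescribe $a_0=b\,z_l/|z_l|$ with a constant $b\le\sqrt{\bar n}$. Set $a_0=0$ before and after the pulse. Kicks and a piecewise constant drive produce this field.

The differences $D_j=a_j-a_0$ start at zero and obey

$$\dot D_j=-\gamma D_j-i\omega_j(|a_0+D_j|^2)(a_0+D_j)+i\omega_0(b^2)a_0 .$$

For small $T$ this gives $|D_j|\le CT$, with $C$ independent of $z$ and $b$. The choice $b=\sqrt{\bar n}-CT$ thus respects the photon limit.

The field $a_0$ depends continuously on $z$ in $L^1$. Hence $z\mapsto(D_1(T),\dots,D_{N-1}(T))$ is a continuous odd map from the unit sphere of $\mathbb R^{2N}$ to $\mathbb R^{2N-2}$. It has a zero, and the corresponding pulse is admissible.

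For this pulse,

$$\frac{d}{dt}(a_j-a_k)=-i[\omega_j(\bar n)-\omega_k(\bar n)]a_0+O(T).$$

On each interval, $a_j-a_k$ therefore differs by $O(T^2)$ from a linear function whose slope has modulus $v=2\chi_{jk}b$. The squared modulus of such a function integrates to at least $v^2\ell_l^3/12$. Using $\sum_l\ell_l^3\ge T^3/N^2$ gives Eq. (21).

**Upper bound.** For a linear cavity, put $\lambda_l=\gamma+i\omega_l$. Reset of state $l$ means $\int e^{\lambda_lt}u\,dt=0$. Integrating Eq. (1) against $e^{\lambda_lt}$ then gives

$$(\lambda_j-\lambda_l)\int_0^Te^{\lambda_lt}a_j\,dt=0 .$$

Thus $D=a_j-a_k$ integrates to zero against the $N-2$ exponentials with $l\ne j,k$. Taking divided differences in $\lambda$, it integrates to zero against functions $t^m[1+O(T)]$ for $m=0,\dots,N-3$. The projection of $D$ onto polynomials of degree at most $N-3$ therefore has relative $L^2$ norm $O(T)$.

Set $x=2t/T-1$, and let $D^{(m)}$ be the Legendre components of $D$. The Legendre differential equation gives

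$$\sum_mm(m+1)\int_{-1}^1|D^{(m)}|^2dx=\int_{-1}^1(1-x^2)|\partial_xD|^2dx\le\frac{T^2}{3}\max|\dot D|^2 .$$

By Eq. (1), $|\dot D|\le2\chi_{jk}\sqrt{\bar n}+O(T)$. For $m\ge N-2$ we have $m(m+1)\ge(N-1)(N-2)$. Inserting both into $S_{jk}^2=\tfrac12\kappa T\int_{-1}^1|D|^2dx$ gives Eq. (22).

## Appendix D: Vacuum probability

Consider the master equation with dissipator $\kappa\mathcal D[\hat a]$ and Hamiltonian

$$\hat H/\hbar=\omega_j(0)\hat a^\dagger\hat a+\tfrac12K_j\hat a^{\dagger2}\hat a^2+i(u\hat a^\dagger-u^*\hat a).$$

Substitute $\hat a=a_j(t)+\hat b$. Equation (1) cancels all terms linear in $\hat b$, including the kicks, and the dissipator becomes $\kappa\mathcal D[\hat b]$. Apart from a scalar, the only remaining Hamiltonian term that does not annihilate the vacuum of $\hat b$ is $\tfrac12K_ja_j^2\hat b^{\dagger2}$.

The density matrix $\varrho$ in the number basis of $\hat b$ therefore satisfies

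$$\dot\varrho_{00}\ge\kappa\varrho_{11}-\sqrt2\,|K_j||a_j|^2|\varrho_{20}|\ge-\sqrt2\,|K_j||a_j|^2\sqrt{\varrho_{00}(1-\varrho_{00})}.$$

As in the Mandelstam–Tamm argument [23], write $\varrho_{00}=\cos^2\beta$. Then $\dot\beta\le|K_j||a_j|^2/\sqrt2$ whenever $0<\beta<\pi/2$, and $\beta(0)=0$. Hence $\beta(T)\le\epsilon_j$. Since $a_j(T)=0$, the two modes coincide at the end of the pulse, and $1-P_{vac}=\sin^2\beta(T)\le\epsilon_j^2$.
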